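\documentclass[11pt]{article}
\usepackage[UKenglish]{babel}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbf{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\wt}[1]{\langle #1\rangle}
\newcommand{\cp}{\overset{P}{\to}}
\newcommand{\cl}{\overset{\mathcal{L}}{\to}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\vech}{vech}
\DeclareMathOperator{\Var}{Var}

\title{Efficient inference for ergodic diffusions plus noise\\ without a balance condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

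\begin{document}
\maketitle

\begin{abstract}
An ergodic diffusion is observed with additive noise at $n$ times with step $h_n$. Under the sole sampling conditions $h_n\to0$ and $nh_n\to\infty$, we construct jointly asymptotically normal estimators of the noise variance, the diffusion parameter and the drift parameter which do not use the law of the noise. We also prove local asymptotic normality of the model for smooth symmetric noise densities. It follows that the estimators are efficient for Gaussian noise, and that a variant is efficient whenever the noise density is known up to its variance. The same argument gives local asymptotic mixed normality on a fixed time interval.
\end{abstract}

\section{Introduction}

Let $X$ be a $d$-dimensional ergodic diffusion solving
\[
\dd X_t=b(X_t,\beta)\,\dd t+a(X_t,\alpha)\,\dd w_t,\qquad X_0=x_0,
\]
where $w$ is a standard Wiener process independent of $x_0$, and $a$, $b$ are known functions. The law of $X$ depends on $a$ only through $A:=aa^T$, so we take $a$ to be a $d\times d$ matrix. The data are
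\[
Y_i=X_{ih_n}+\Lambda^{1/2}\varepsilon_i,\qquad i=1,\ldots,n,
\]
where the $\varepsilon_i$ are i.i.d.\ with mean zero and identity covariance. Put $\lambda=\vech\Lambda$, $\theta=(\alpha,\beta)$ and $\vartheta=(\lambda,\alpha,\beta)$. The parameter $\vartheta$ ranges over a product $\Xi$ of three compact convex sets, on which $\Lambda$ is positive definite. The true value $\vartheta^\star$ is an interior point.

We ask how accurately $\vartheta$ can be estimated when $h_n\to0$ and $nh_n\to\infty$, and whether the answer requires a \emph{balance condition}, that is, a further relation between $n$ and $h_n$.

Favetto \cite{Fa14,Fa16} studied this model through local means of the data. Nakakita and Uchida \cite[Theorem 3]{NU} proved joint asymptotic normality of adaptive estimators of $(\lambda,\alpha,\beta)$, with rates $\sqrt n$, $(nh_n^{1/\tau})^{1/2}$ and $\sqrt{nh_n}$ for a tuning parameter $\tau\in(1,2]$. Their theorem assumes $nh_n^{2-1/\tau}\to0$, hence at least $nh_n^{3/2}\to0$. The later works \cite{NUq,KNU} add convergence of moments and hybrid algorithms, and keep the local means and a restriction of this kind. In the absence of noise, the restriction has been weakened to $nh_n^p\to0$ for arbitrary $p$ \cite{K97,UY12}, and local asymptotic normality (LAN) needs no balance condition \cite{Go02}.

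Efficiency under noise has been studied mainly on a fixed time interval. Gloter and Jacod \cite{GJ1,GJ2} proved LAN for Gaussian noise and a deterministic diffusion coefficient. They conjectured that their estimator remains optimal when the coefficient depends on the state. Ogihara \cite{O18} made the corresponding conjecture in a bivariate model, noting that local asymptotic mixed normality (LAMN) was open even for equidistant observations. For the nonparametric theory see \cite{R11,BHMR}. We know of no LAN or LAMN theorem for a noisy diffusion with a state-dependent diffusion coefficient.

This paper proves three results.
\begin{enumerate}
\item Theorem \ref{th1} gives jointly asymptotically normal estimators with rates $\sqrt n$, $(n\sqrt{h_n})^{1/2}$ and $\sqrt{nh_n}$, with no balance condition and with unknown noise law.
\item Theorem \ref{th2} proves LAN, again with no balance condition. It identifies the optimal variances and shows that Theorem \ref{th1} attains them. The noise may be non-Gaussian, and it then enters the information for $\alpha$ through its Fisher information for location.
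\item Theorem \ref{th3} proves LAMN on a fixed interval. This gives the lower bound conjectured in \cite{GJ2}, for time-homogeneous coefficients and a fixed noise variance.
\end{enumerate}

Several ingredients are borrowed. Blockwise Gaussian likelihoods and their trigonometric diagonalisation come from \cite{GJ2,R11,O18}. Centring a statistic by its expectation under the model is the principle of indirect inference \cite{GMR}. The Malliavin representation of scores is due to Gobet \cite{Go01,Go02}, and the use of latent values at the ends of blocks to Gloter and Gobet \cite{GG08}. Our passage from an information bound to LAN is in the spirit of Le Cam and Yang \cite{LY88}. The two new steps are an exact centring that does not involve the noise law, formula \eqref{swap}, and a score representation with asymptotically minimal variance, Proposition \ref{info}.

Section 2 fixes the notation and assumptions, and Section 3 states the results. Section 4 compares variances in an example, Section 5 lists what remains open, and Section 6 contains the proofs.

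\section{Local spectral statistics, notations and assumptions}

\subsection{Local spectral statistics}

Write $h=h_n$. Choose integers $L=L_n\to\infty$ with $L=O(\log(1/h))$, and set
\[
q=2\lfloor h^{-1/2}/2\rfloor,\quad N=Lq,\quad p=N-q,\quad k=\lfloor n/N\rfloor,\quad s=\sqrt{Nh}.
\]
We cut the data into $k$ blocks of $N$ observations, indexed by $j=0,\ldots,k-1$. Each block has duration $s^2\sim L\sqrt h$. The first $q$ observations of a block form its \emph{pilot}, and the other $p$ form its \emph{main part}. Put
\[
\bar Y_j=\frac1q\sum_{i=1}^qY_{jN+i},\qquad
\tilde Y_j=\frac1q\sum_{i=1}^q(-1)^iY_{jN+i},\qquad
\mathbf Y_j=(Y_{jN+q+i})_{i=1}^p .
\]
The same accents are used for other sequences. For $y=(y_1,\ldots,y_p)$ let $V(y)=q^{-1}\sum_{i=1}^q(y_{p-q+i}-y_i)$, and write $V_j=V(\mathbf Y_j)$.

For $l=1,\ldots,p-1$ define
\[
c_{li}=\sqrt{2/p}\,\cos\frac{\pi l(i-1/2)}{p},\qquad \omega_l=\frac{2}{\sqrt h}\sin\frac{\pi l}{2p}.
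\]
The vectors $(c_{li})_{i\le p}$ are orthonormal and orthogonal to constants. Summation by parts gives
\begin{equation}\label{sbp}
-\omega_l\sum_{i=1}^pc_{li}y_i=h^{-1/2}\sum_{i=1}^{p-1}\sqrt{2/p}\,\sin(\pi li/p)\,(y_{i+1}-y_i).
\end{equation}
For a Brownian motion with covariance $A$ plus noise, these statistics are therefore uncorrelated, with covariances $A+\omega_l^2\Lambda$.

\subsection{Notations and assumptions}

We use the following notations.
\begin{enumerate}
\item $\wt x=1+|x|$. A function has \emph{polynomial growth} if it is bounded by $C\wt x^C$ uniformly in the parameter. For a symmetric matrix $M$, $M[u]=u^TMu$.
\item $\sP^\theta_t$ is the semigroup of $X$, $\nu_\theta$ is its invariant law, and $\nu=\nu_{\theta^\star}$.
\item $f$ is an even density on $\R^d$ with identity covariance, called the \emph{working density}. With $f_\Lambda(y)=(\det\Lambda)^{-1/2}f(\Lambda^{-1/2}y)$, put
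\begin{gather*}
\Sigma=\Big(\int(\nabla\log f_\Lambda)(\nabla\log f_\Lambda)^Tf_\Lambda\Big)^{-1},\qquad
\varphi(y,\Lambda)=-\Sigma\,\nabla\log f_\Lambda(y),\\
\varsigma(y,\Lambda)=\partial_\lambda\log f_\Lambda(y).
\end{gather*}
For Gaussian $f$, $\Sigma=\Lambda$ and $\varphi(y,\Lambda)=y$. In general $\Sigma\le\Lambda$.
\item With $S(\omega)=A(x,\alpha)+\omega^2\Sigma$, define $\gamma(x,\vartheta)=\diag(\gamma_0,\gamma_1,\gamma_2)$ by
\begin{gather*}
\gamma_0=\int\varsigma\varsigma^Tf_\Lambda,\qquad \gamma_2=(\partial_\beta b)^TA^{-1}\partial_\beta b,\\
\gamma_1^{(i,i')}=\frac1{2\pi}\int_0^\infty\tr\big\{S(\omega)^{-1}(\partial_{\alpha_i}A)\,S(\omega)^{-1}(\partial_{\alpha_{i'}}A)\big\}\,\dd\omega .
\end{gather*}
Let $\Gamma=\diag(\Gamma_0,\Gamma_1,\Gamma_2)=\nu(\gamma(\cdot,\vartheta^\star))$.
\item $\eta=\Lambda^{1/2}\varepsilon_1$, and $\Omega=\Var\varsigma(\eta,\Lambda)$ under the actual law of the noise.
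\item $r_n=\diag\big(n^{-1/2}I,\ (n\sqrt h)^{-1/2}I,\ (nh)^{-1/2}I\big)$.
\end{enumerate}

The assumptions are as follows.
\begin{enumerate}
\item[(A1)] $a$ and $b$ are $C^4$ in $(x,\theta)$ with derivatives of polynomial growth, $\partial_xa$ and $\partial_xb$ are bounded, and $\inf\det A>0$. The law of $x_0$ has all moments and does not depend on $\vartheta$.
\item[(A2)] For each $m>0$ there are a constant $C$ and a non-increasing integrable function $\varpi:[0,\infty)\to[0,\infty)$ such that, for all $\theta$, we have $\nu_\theta(\wt\cdot^m)\le C$ and
\[
|\sP_t^\theta g(x)-\nu_\theta(g)|\le\varpi(t)\wt x^C\qquad\text{whenever }|g|\le\wt\cdot^m .
\]
\item[(A3)] The $\varepsilon_i$ are independent of $(w,x_0)$, have all moments, and $-\varepsilon_1$ has the law of $\varepsilon_1$.
\item[(A4)] $A(\cdot,\alpha)=A(\cdot,\alpha^\star)$ $\nu$-a.e.\ only if $\alpha=\alpha^\star$, and $b(\cdot,\beta)=b(\cdot,\beta^\star)$ $\nu$-a.e.\ only if $\beta=\beta^\star$. The matrices $\Gamma_1$ and $\Gamma_2$ are invertible.
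\item[(AH)] $h_n\to0$ and $nh_n\to\infty$.
\end{enumerate}
We treat two cases together.
\begin{enumerate}
\item[(G)] $f$ is the standard Gaussian density. The law of $\varepsilon_1$ is unknown and is subject only to (A3).
\item[(F)] $f$ is the density of $\varepsilon_1$. It is positive and smooth, and all derivatives of $\log f$ of order at least one have polynomial growth.
\end{enumerate}
In both cases $\varphi$ is odd, $\varsigma$ is even, and
\begin{equation}\label{ids}
\E\nabla\varphi(\eta)=I,\qquad \Var\varphi(\eta)=\Sigma,\qquad \E\varsigma(\eta)=0,\qquad \E\,\partial_\lambda\varsigma(\eta)=-\gamma_0 .
\end{equation}
In case (F) this is integration by parts. In case (G) only the first two moments of $\eta$ are involved. The matrix $\gamma_0$ is invertible because $f_\Lambda$ has covariance $\Lambda$.

\begin{remark}
Compared with \cite{NU}, we add a mixing rate, uniform in $\theta$, and we take the coefficients globally Lipschitz. We do not need the components of the noise to be independent. Condition (A2) holds with an exponential rate if, for example, $a$ is bounded and $x\cdot b(x,\beta)\le C-|x|^2/C$; see \cite{MT}. Case (F) includes the logistic density and symmetric finite Gaussian mixtures.
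\end{remark}

\section{Main results}

\subsection{Estimation}

Let $z\in\R^d$ and $y\in(\R^d)^p$. With $A$ and $b$ evaluated at $z$, put
\[
U_l=-\omega_l\sum_{i=1}^pc_{li}\,\varphi(y_i-z,\Lambda),\qquad S_l=A+\omega_l^2\Sigma,\qquad G_l=S_l^{-1}(\partial_\alpha A)S_l^{-1},
\]
where $G_l$ stands for one matrix for each component of $\alpha$. Define $\psi(z,y,\vartheta)=(\psi^0,\psi^1,\psi^2)$ by
\begin{align*}
\psi^0&=\frac1{\sqrt N}\sum_{i=L+1}^p\Big\{\varsigma\Big(y_i-\frac1L\sum_{i'=1}^Ly_{i-i'},\Lambda\Big)-\kappa(\Lambda)\Big\},\\
\psi^1&=\frac1{2\sqrt L}\sum_{l=1}^{p-1}\tr\big\{G_l(U_lU_l^T-S_l)\big\},\\
\psi^2&=\frac1s(\partial_\beta b)^TA^{-1}\big\{V(y)-(p-q)h\,b\big\}.
\end{align*}
Here $\kappa(\Lambda)=\E\varsigma(\eta_0-L^{-1}\sum_{i=1}^L\eta_i,\Lambda)$ for independent $\eta_i$ with density $f_\Lambda$. Write $\psi_j(\vartheta)=\psi(\bar Y_j,\mathbf Y_j,\vartheta)$.

These quasi-scores have a small bias, which accumulates over a long horizon. To remove it, let $X'$ be a stationary solution with parameter $\theta$, let $Y'$ be $X'$ plus noise of density $f_\Lambda$, and let $\sigma$ be a uniform random sign. Take these objects independent of the data, with $\sigma$ independent of $(X',Y')$, and let $\E'_\vartheta$ integrate over them. In case (F) set
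\[
\psi_j^\natural(\vartheta)=\psi_j(\vartheta)-\E'_\vartheta\,\psi(\bar Y_0',\mathbf Y_0',\vartheta).
\]
In case (G) set
\begin{equation}\label{swap}
\psi_j^\natural(\vartheta)=\E'_\vartheta\Big[\psi(\bar Y_j+\sigma\tilde X_0',\,\mathbf Y_j,\vartheta)-\psi(\bar X_0'+\sigma\tilde Y_j,\,\mathbf Y_0',\vartheta)\Big].
\end{equation}
In \eqref{swap}, the alternating mean $\tilde Y_j$ lends the simulated block a copy of the unknown pilot noise. It also carries a trace of the signal, which is matched by adding $\tilde X_0'$ to the real block.

As a starting point, take $\bar\Lambda=(2n)^{-1}\sum_{i=1}^{n-1}(Y_{i+1}-Y_i)(Y_{i+1}-Y_i)^T$, and let $\bar\alpha$ and $\bar\beta$ minimise, respectively,
\[
\sum_j\big|s^{-2}V_jV_j^T-A(\bar Y_j,\alpha)\big|^2,\qquad \sum_j\big|s^{-2}V_j-b(\bar Y_j,\beta)\big|^2 ,
\]
with Euclidean norms. Let $\hat\vartheta_n$ be a zero of $\sum_j\psi_j^\natural$ nearest to $\bar\vartheta_n=(\vech\bar\Lambda,\bar\alpha,\bar\beta)$. If there is no zero, put $\hat\vartheta_n=\bar\vartheta_n$. Finally, define
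\[
\Delta_n=\frac1{\sqrt k}\sum_j\big\{\psi_j(\vartheta^\star)-\E_{\vartheta^\star}\psi_j(\vartheta^\star)\big\}.
\]

\begin{theorem}\label{th1}
Assume (A1)--(A4), (AH), and either (G) or (F). Then
\[
r_n^{-1}(\hat\vartheta_n-\vartheta^\star)=\Gamma^{-1}\Delta_n+o_P(1)\ \cl\ \mathcal N\Big(0,\ \diag\big(\Gamma_0^{-1}\Omega\Gamma_0^{-1},\ \Gamma_1^{-1},\ \Gamma_2^{-1}\big)\Big).
\]
The first block equals $\Var(\vech\eta\eta^T)$ in case (G), and $\Gamma_0^{-1}$ in case (F).
\end{theorem}

\begin{remark}\label{nocorr}
The expectations $\E'_\vartheta$ are determined by the model, but in general they have no closed form. If $nh^{3/2}L^4\to0$, the theorem also holds with $\psi_j$ in place of $\psi_j^\natural$, and the estimating equation is then explicit. Such an $L$ exists whenever the sampling condition of \cite{NU} holds.
\end{remark}

\subsection{Local asymptotic normality}

In case (F), let $\mathsf p_n(\cdot,\vartheta)$ be the density of $Y=(Y_1,\ldots,Y_n)$.

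\begin{theorem}\label{th2}
Assume (A1)--(A3), (AH) and (F). For every sequence $u_n\to u$, under $\vartheta^\star$,
\[
\log\frac{\mathsf p_n(Y,\vartheta^\star+r_nu_n)}{\mathsf p_n(Y,\vartheta^\star)}=u^T\Delta_n-\frac12\Gamma[u]+o_P(1),\qquad \Delta_n\cl\mathcal N(0,\Gamma).
\]
\end{theorem}

Theorems \ref{th1} and \ref{th2} involve the same $\Delta_n$. Hence, under (A4), $\hat\vartheta_n$ is regular by Le Cam's third lemma, and it attains the bound of the convolution theorem \cite[Chapter 8]{vdV}. This applies to the estimator of case (F) for every admissible $f$, and to the estimator of case (G) when the noise is Gaussian.

The proof of Theorem \ref{th2} also covers a fixed horizon, where ergodicity is not needed.

\begin{theorem}\label{th3}
Assume (A1), (A3) and (F), and let $h_n=T/n$ with $T$ fixed. Regard $\beta$ as known, and delete the $\beta$-components of $\vartheta$, $\psi$, $\gamma$ and $r_n$. Put
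\[
\Gamma=\frac1T\int_0^T\gamma(X_t,\vartheta^\star)\,\dd t,\qquad \Gamma^{(n)}=\frac1k\sum_j\gamma(\bar Y_j,\vartheta^\star).
\]
Then the expansion of Theorem \ref{th2} holds with $\Gamma^{(n)}$ in place of $\Gamma$, and $(\Delta_n,\Gamma^{(n)})\cl(\Gamma^{1/2}\mathcal Z,\Gamma)$, where $\mathcal Z$ is standard normal and independent of $\Gamma$. In particular, the model is LAMN if $\Gamma$ is almost surely invertible.
\end{theorem}

\begin{remark}
For $d=1$ and scalar $\alpha$, we have $\gamma_1=(\partial_\alpha A)^2/(8A^{3/2}\Sigma^{1/2})$. For Gaussian noise, the resulting bound is the asymptotic variance of the estimator of Gloter and Jacod \cite{GJ2}.
\end{remark}

\section{Example}

Consider $\dd X_t=-\beta X_t\,\dd t+\sqrt\alpha\,\dd w_t$ with $d=1$ and $\alpha,\beta>0$. The best rate in \cite[Theorem 3]{NU} is obtained with $\tau=2$, and it equals ours. The asymptotic variances compare as follows.
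\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c|cc}
 & \cite{NU}, $\tau=2$ & Theorem \ref{th1}, case (G)\\\hline
sampling condition & $nh^{3/2}\to0$ & none beyond (AH)\\
$\Lambda$ & $\Lambda^2\,\E\varepsilon_1^4$ & $\Lambda^2(\E\varepsilon_1^4-1)$\\
$\alpha$ & $\frac94(\alpha^2+4\alpha\Lambda+12\Lambda^2)$ & $8\alpha^{3/2}\Lambda^{1/2}$\\
$\beta$ & $2\beta$ & $2\beta$
\end{tabular}
\end{center}
With $x=\sqrt{\Lambda/\alpha}$, the ratio of the two variances for $\alpha$ is $\frac9{32}(x^{-1}+4x+12x^3)$. It always exceeds $1.34$. It is about $4.8$ for $\Lambda=\alpha$, and about $28$ for $\Lambda=10^{-4}\alpha$. If the noise is known to be logistic, then $\Sigma=9\Lambda/\pi^2$, and case (F) multiplies our variance for $\alpha$ by a further factor $3/\pi$.

\section{Conclusion}

For an ergodic diffusion plus noise, neither the efficiency bound nor its attainment requires a balance condition. Two questions are left open. When the noise density is both unknown and non-Gaussian, our estimator attains the Gaussian bound, and we do not show that the smaller bound of Theorem \ref{th2} can be reached adaptively. We also do not treat noise variances that vary with $n$, which \cite{GJ1,GJ2} allow.

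\section{Proofs}

Constants $C$ do not depend on $n$, $i$, $j$, $l$, $x$ or $\vartheta$. We use the following conventions.
\begin{enumerate}
\item $t_j=js^2$, and $\cF_t$ is generated by $x_0$ and by $w$ and the noise up to time $t$.
\item $R_n=\diag(N^{-1/2}I,L^{-1/2}I,s^{-1}I)$. Since $k^{-1/2}R_nr_n^{-1}\to I$, we may replace $r_n$ by $k^{-1/2}R_n$ when proving the theorems.
\item $v_n=L^{3/2}s^2$. Note that $v_n=o(s)$ and $s\sqrt N\le L$.
\item $g_n\rightsquigarrow g$ means that $g_n\to g$ locally uniformly in $(x,\vartheta)$ and $|g_n|\le C\wt x^C$.
\item A random function $F(x,\vartheta)$ is $O(\epsilon_n)$ if for every $m$ there is $C$ with $\|F\|_{L^m}\le C\epsilon_n\wt x^C$. It is $\cO(\epsilon_n)$ if $F$, $\partial_xF$ and $\partial_\vartheta F$ are all $O(\epsilon_n)$.
\end{enumerate}
Since $\omega_l\ge2l/L$, we have
\begin{equation}\label{wsum}
\sum_l(1+\omega_l)^{-2}\le L,\qquad |G_l|\le C\wt z^C(1+\omega_l)^{-4}.
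\end{equation}
The second bound also holds for the derivatives of $G_l$ in $(z,\vartheta)$ up to order three. Suprema over the parameter are handled by Sobolev's inequality $\sup_\Xi|F|^m\le C\int_\Xi(|F|^m+|\partial_\vartheta F|^m)$, valid for $m>\dim\Xi$.

\subsection{Consequences of ergodicity}

\begin{lemma}\label{erg}
Assume (A1) and (A2), and let $|g|\le\wt\cdot^m$.
\begin{enumerate}
\item[(i)] $\big\|k^{-1}\sum_jg(X_{t_j})-\nu_\theta(g)\big\|_{L^2}\le C(ks^2)^{-1/2}$ under every $\theta$.
\item[(ii)] If also $|\nabla g|\le\wt\cdot^m$, then $|\sP_t^\theta g(x)-\sP_t^{\theta'}g(x)|\le C|\theta-\theta'|\wt x^C$ for all $t\ge0$. Hence $|\nu_\theta(g)-\nu_{\theta'}(g)|\le C|\theta-\theta'|$.
\item[(iii)] Let $g_n\rightsquigarrow g_\infty$, where $g_\infty$ is $C^1$ with derivatives of polynomial growth, and let $\vartheta_n\to\vartheta^\star$. Under (AH), $k^{-1}\sum_jg_n(X_{t_j},\vartheta_n)\to\nu(g_\infty(\cdot,\vartheta^\star))$ in $L^1$ under $\vartheta_n$.
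\end{enumerate}
\end{lemma}

\begin{proof}
(i) By (A2), all moments of $X_t$ are bounded in $t$ and $\theta$. For $\bar g=g-\nu_\theta(g)$ and $t\le t'$, the Markov property gives $|\E\,\bar g(X_t)\bar g(X_{t'})|\le C\varpi(t'-t)$. Moreover $\sum_j\varpi(js^2)\le Cs^{-2}$.

(ii) For $t\le1$ the claim follows from the bound $\|X_t^\theta-X_t^{\theta'}\|_{L^{m'}}\le C|\theta-\theta'|\wt x^C$, and its constant involves only the bound on $\nabla g$. The Bismut--Elworthy--Li formula \cite{EL} reads
\[
\nabla\sP_1g(x)=\E\Big[g(X_1)\int_0^1\big(a(X_t)^{-1}\partial_xX_t\big)^T\dd w_t\Big].
\]
Applying it to $\sP_{t-1}g-\nu_\theta(g)$ gives $|\nabla\sP^\theta_tg|\le C\varpi(t-1)\wt x^C$ for $t\ge1$. For $t\le1$, $|\nabla\sP_t^\theta g|\le C\wt x^C$. Write $t=M+t'$ with $M$ an integer and $t'\in[0,1)$. Then
\[
\sP_t^\theta g-\sP_t^{\theta'}g=\sum_{i=0}^{M-1}\sP^{\theta'}_{M-1-i}(\sP_1^\theta-\sP_1^{\theta'})\sP^\theta_{i+t'}g+\sP^{\theta'}_M(\sP_{t'}^\theta-\sP_{t'}^{\theta'})g ,
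\]
and the resulting bounds are summable in $i$.

(iii) Replace $g_n(\cdot,\vartheta_n)$ by $g_\infty(\cdot,\vartheta^\star)$, using truncation and the moment bounds. Then apply (i) and (ii).
\end{proof}

\subsection{Characteristics of one block}

Start a block at $x$ with parameter $\vartheta$, and write $X_{s^2t}=x+s\xi_t$ for $t\in[0,1]$. Then, for a Wiener process $W$,
\begin{equation}\label{xi}
\dd\xi_t=s\,b(x+s\xi_t,\beta)\,\dd t+a(x+s\xi_t,\alpha)\,\dd W_t,\qquad\xi_0=0 .
\end{equation}
The Burkholder and Gronwall inequalities, applied to $\xi$ and its first derivatives, give $\xi_t=\cO(1)$. Let $g$ be deterministic with $|g|\le2$. Then $\int g\,\dd\xi=\cO(\|g\|_{L^2})$, and Taylor's formula gives
\begin{equation}\label{exp}
\int g\,\dd\xi=a\int g\,\dd W+s\Big\{b\int g\,\dd t+\int g_t\,(\partial_xa)[aW_t]\,\dd W_t\Big\}+\cO(s^2),
\end{equation}
with coefficients evaluated at $x$. Under $W\mapsto-W$, the first term is odd and the term in braces is even.

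Let $y_i=x+s\xi_{(q+i)/N}+\eta_i$, $i=1,\ldots,p$, be the main part. Put $z=x+s(\bar\xi+e)$, where $\bar\xi=q^{-1}\sum_{i\le q}\xi_{i/N}$. The actual pilot mean corresponds to $e=\bar\eta/s$, where $\bar\eta$ is the mean of the pilot noise. This $e$ is $\cO(1)$ because $qs^2\sim L$. We shall also need $e=\sigma v$ with $v\in\R^d$ fixed. In both cases $e$ is symmetric and independent of $W$ and of $\eta_1,\ldots,\eta_p$.

Write $y_i-z=\eta_i+sZ_i$, so that $Z_i=\cO(1)$. By \eqref{sbp},
\[
I_l:=-\omega_l\sum_ic_{li}\,sZ_i=\int g_l\,\dd\xi ,
\]
where the step functions $g_l$ are orthonormal in $L^2[0,1]$ and bounded by $2$. Put $\zeta_l=\int g_l\,\dd W$. Similarly, $V(y)=s\int g_0\,\dd\xi+V(\eta)$. Here $0\le g_0\le1$, $g_0$ vanishes on $[0,q/N]$, $s^2\int g_0=(p-q)h$, and $\int g_0^2\to1$.

\begin{lemma}\label{bias}
Let $\mu(x,\vartheta)=\E\,\psi(z,y,\vartheta)$ with $e=\bar\eta/s$. Then $\mu=\cO(v_n)$. The same holds with $e=\sigma v$, with the bounds multiplied by $\wt v^C$.
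\end{lemma}

\begin{proof}
\emph{Component $0$.} The argument of $\varsigma$ is $\eta_i^\circ+D_i$, where $\eta_i^\circ=\eta_i-L^{-1}\sum_{i'=1}^L\eta_{i-i'}$. The signal part is $D_i=s\int g\,\dd\xi$, with $g$ supported on an interval of length $L/N$. Thus $D_i=\cO(\sqrt{Lh})$. The function $D\mapsto\E\varsigma(\eta_i^\circ+D)-\kappa$ is smooth and even, and it vanishes at $0$. In case (G) the last fact holds because $\varsigma$ is quadratic. Therefore $\mu^0=\cO(\sqrt N Lh)=\cO(s^3)$.

\emph{Component $2$.} Let $H=(\partial_\beta b)^TA^{-1}$. Given the pilot, both $V(\eta)$ and the martingale part of $\int g_0\,\dd\xi$ are centred. Hence
\begin{equation}\label{mu2}
\mu^2=s\,\E\Big[H(z)\int g_0(t)\{b(x+s\xi_t)-b(z)\}\,\dd t\Big]=\cO(s^2).
\end{equation}

\emph{Component $1$.} Given $(W,e)$, the vectors $\varphi(\eta_i+sZ_i)$ are independent. The map $D\mapsto\E\varphi(\eta+D)$ is odd and $D\mapsto\Var\varphi(\eta+D)$ is even. By \eqref{ids}, the conditional means are therefore $sZ_i+\cO(s^3)$, and the conditional covariances are $\Sigma+\cO(s^2)$. Since $s\sum_i|c_{li}|\le s\sqrt p\le L$,
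\[
\E[U_lU_l^T\mid W,e]=I_lI_l^T+\omega_l^2\Sigma+\cO\big(Ls^2(1+\omega_l)^2\big).
\]
By \eqref{wsum},
\[
\mu^1=\frac1{2\sqrt L}\sum_l\E\tr\big\{G_l(z)\big(I_lI_l^T-A(z)\big)\big\}+\cO(v_n).
\]
Expand the trace in $s$, using \eqref{exp} for $I_l$ and $\bar\xi$. The term of order zero is $\tr\{G_l(x)(a\zeta_l\zeta_l^Ta^T-A(x))\}$, which is centred. The term of order $s$ is odd under $(W,e)\mapsto(-W,-e)$, so it is centred too. The remainder is $\cO(s^2(1+\omega_l)^{-4})$, and it contributes $\cO(\sqrt Ls^2)$.

When $e=\sigma v$, all these bounds are polynomial in $|v|$.
\end{proof}

From now on $e=\bar\eta/s$. With all coefficients evaluated at $x$, define
\begin{gather*}
U_l^\circ=a\zeta_l-\omega_l\sum_ic_{li}\varphi(\eta_i),\\
\psi^\circ=\Big(\frac1{\sqrt N}\sum_{i=L+1}^p\varsigma(\eta_i),\ \ \frac1{2\sqrt L}\sum_l\tr\{G_l(U_l^\circ U_l^{\circ T}-S_l)\},\ \ Ha\int g_0\,\dd W\Big).
\end{gather*}

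\begin{lemma}\label{mom}
\begin{enumerate}
\item[(i)] $\E\psi^\circ=0$, $\psi^\circ=O(1)$ and $\psi-\psi^\circ=O(L^{-1/2})$. Moreover $\Var\psi\rightsquigarrow\diag(\Omega,\gamma_1,\gamma_2)$.
\item[(ii)] Let $\partial_\vartheta$ act only on the last argument of $\psi$. Then $\E[\partial_\vartheta\psi]R_n\rightsquigarrow-\gamma$.
\item[(iii)] The rows $0$ and $1$ of $\partial_\vartheta\psi(z,y,\vartheta')R_n$, and their derivatives in $\vartheta'$, have suprema over $\vartheta'\in\Xi$ that are $O(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\phi$ be $\varphi(\cdot,\Lambda')$ or one of its derivatives in $\Lambda'$. It is an odd function. Expand $\phi(\eta_i+sZ_i)$ to first order. Given $(W,e)$, the sum $s\sum_ic_{li}\{\nabla\phi(\eta_i)-\E\nabla\phi(\eta)\}Z_i$ has independent centred terms, so it is $O(s)$. The Taylor remainders add up to $O(\sqrt ps^2)=O(Ls)$. Thus
\begin{equation}\label{Ul}
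-\omega_l\sum_ic_{li}\phi(y_i-z)=-\omega_l\sum_ic_{li}\phi(\eta_i)+\E[\nabla\phi(\eta)]\,I_l+O(Ls\,\omega_l).
\end{equation}
In particular, $U_l-U_l^\circ=O(Ls(1+\omega_l))$. Also, by Sobolev's inequality, $U_l$ and its $\Lambda'$-derivatives are $O(1+\omega_l)$ uniformly in $\Lambda'$.

(iii) By the last bound and \eqref{wsum}, the first two derivatives of $\psi^1$ in $\vartheta'$ are $O(\sqrt L)$ uniformly. Those of $\psi^0$ are clearly $O(\sqrt N)$. Since $\psi^0$ depends only on $\lambda$, and $\psi^1$ only on $(\lambda,\alpha)$, the claim follows.

(i) By \eqref{Ul} and \eqref{wsum}, $\psi^1-\psi^{\circ1}=O(L^{3/2}s)$. Since $V(\eta)/s=O(L^{-1/2})$, we have $\psi^2-\psi^{\circ2}=O(L^{-1/2})$.

In $\psi^0$, removing the $D_i$ costs $O(\sqrt{NLh})=O(\sqrt Ls)$. Next, $\varsigma(\eta_i^\circ)-\varsigma(\eta_i)-\kappa$ is the sum of a martingale difference of size $O(L^{-1/2})$ and of its conditional mean given the earlier noise. By evenness, these conditional means are $O(1/L)$. They are centred and $L$-dependent, so their sum is $O(\sqrt{N/L})$. Hence $\psi^0-\psi^{\circ0}=O(L^{-1/2})$.

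The component $\psi^{\circ1}$ is a centred quadratic form in the independent centred vectors $\zeta_l$ and $\varphi(\eta_i)$. By \eqref{wsum}, its matrix has Hilbert--Schmidt norm $O(1)$. Two applications of Burkholder's inequality then give $\psi^{\circ1}=O(1)$. The diagonal block belonging to $\varphi(\eta_i)$ is
\[
\frac1{2\sqrt L}\sum_l\omega_l^2c_{li}^2G_l=O(\sqrt L/p).
\]
So the fourth cumulants contribute $O(L/p)$ to $\Var\psi^{\circ1}$, and the covariance of $\psi^{\circ1}$ with $\psi^{\circ0}$ is $O(\sqrt{L/p})$. The Gaussian part of $\Var\psi^{\circ1}$ is
\begin{equation}\label{riem}
\frac1{2L}\sum_l\tr\big\{S_l^{-1}(\partial_{\alpha_i}A)S_l^{-1}(\partial_{\alpha_{i'}}A)\big\}\rightsquigarrow\gamma_1^{(i,i')} .
\end{equation}
The limit follows by dominated convergence, because $\omega_{\lceil Lt\rceil}\to\pi t$ and $\omega_l\ge2l/L$. Finally, $\psi^{\circ2}$ is odd in $(W,\eta)$ while the other components are even, and $\Var\psi^{\circ2}=\gamma_2\int g_0^2$.

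(ii) For row $0$, use \eqref{ids} and $\partial_\lambda\kappa\to0$. In row $1$, the $\lambda$-entry is $O(\sqrt{L/N})$. The $\alpha$-entry is minus the left side of \eqref{riem}, up to $O(Ls)$, because $\E[U_l^\circ U_l^{\circ T}]=S_l(x)$. In row $2$, the term containing $\partial_\vartheta H$ has mean $O(s^2)$, as in \eqref{mu2}. The other term is $-s\,\gamma_2(z)\int g_0$, and it lies in the $\beta$-column.
\end{proof}

\subsection{Uniform law of large numbers}

\begin{lemma}\label{lln}
Assume (A1)--(A3) and (AH), and put $J_n(\vartheta)=k^{-1}\sum_j\partial_\vartheta\psi_j(\vartheta)R_n$. For every sequence $\epsilon_n\to0$,
\[
\sup_{|\vartheta-\vartheta^\star|\le\epsilon_n}|J_n(\vartheta)+\Gamma|\cp0 .
\]
Under (A4) we also have $\bar\vartheta_n\cp\vartheta^\star$.
\end{lemma}

\begin{proof}
Let $K(z,\vartheta)$ be $C^1$ with derivatives of polynomial growth. We claim that, uniformly in $\vartheta$,
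\begin{equation}\label{avg}
\frac1k\sum_jK(\bar Y_j,\vartheta)\otimes\big(1,\ s^{-2}V_j,\ s^{-2}V_jV_j^T\big)\cp\nu\big(K(\cdot,\vartheta)\otimes(1,\ b(\cdot,\beta^\star),\ A(\cdot,\alpha^\star))\big).
\end{equation}
Condition the $j$-th term on $\cF_{t_j+qh}$. The martingale part of the average, and its $\vartheta$-derivative, have $L^m$-norms of order $(ks^2)^{-1/2}$. By Sobolev's inequality this part vanishes uniformly. The conditional means of $s^{-2}V_j$ and $s^{-2}V_jV_j^T$ are $b(X_{t_j},\beta^\star)+o(1)$ and $A(X_{t_j},\alpha^\star)+o(1)$ in every $L^m$. Also $\bar Y_j-X_{t_j}=O(s)$. Lemma \ref{erg}(i) and equicontinuity in $\vartheta$ now give \eqref{avg}.

Row $2$ of $J_n$ is a combination of averages of the form \eqref{avg}. It converges uniformly to a continuous function whose value at $\vartheta^\star$ is $(0,0,-\Gamma_2)$. By Lemma \ref{mom}(iii), rows $0$ and $1$ have Lipschitz constants that are $O_P(1)$. At $\vartheta^\star$, they differ by $O_P(k^{-1/2})$ from the averages of their $\cF_{t_j}$-conditional means. These averages converge by Lemmas \ref{mom}(ii) and \ref{erg}(iii).

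The estimator $\bar\Lambda$ is consistent by the law of large numbers, since the increments of $X$ are of order $\sqrt h$ in $L^2$. Divide the two least-squares criteria by $k$ and subtract their values at the true parameter. By \eqref{avg}, they converge uniformly to $\nu(|A(\cdot,\alpha)-A(\cdot,\alpha^\star)|^2)$ and $\nu(|b(\cdot,\beta)-b(\cdot,\beta^\star)|^2)$. Now apply (A4).
\end{proof}

\subsection{Exact centring}

\begin{lemma}\label{cent}
Assume (A1)--(A3), and let $\rho_j=\psi_j^\natural-\psi_j$.
\begin{enumerate}
\item[(i)] If the block starts from the law $\nu$, then $\E_{\vartheta^\star}\psi_0^\natural(\vartheta^\star)=0$.
\item[(ii)] The supremum of $|\rho_j|$ on $\Xi$ and the Lipschitz constant of $\rho_j$ are at most $v_nQ_j$, where $\E[Q_j^2\mid\cF_{t_j}]\le C\wt{X_{t_j}}^C$.
\end{enumerate}
\end{lemma}

\begin{proof}
In case (F), $\rho_j=-\nu_\theta(\mu(\cdot,\vartheta))$. So (i) is immediate, and (ii) follows from Lemmas \ref{bias} and \ref{erg}(ii). Now consider case (G), and drop the block index.

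(i) For fixed $z$, $\psi(z,y,\vartheta^\star)$ is a polynomial of degree at most two in $y$. Its mean over the noise of the main part is therefore a function $\Psi(z,\mathbf x)$ of $z$ and of the signal $\mathbf x$, and this function is the same for all centred noise laws with covariance $\Lambda^\star$. The two terms of \eqref{swap} have means
\[
\E\,\Psi(\bar X+\bar\eta+\sigma\tilde X',\ \mathbf X)\qquad\text{and}\qquad
\E\,\Psi(\bar X'+\sigma\tilde\eta+\sigma\tilde X,\ \mathbf X').
\]
Since the noise is symmetric, $(\sigma,\sigma\tilde\eta)$ has the law of $(\sigma,\bar\eta)$. Both pairs are independent of the i.i.d.\ processes $X$ and $X'$. Exchanging $X$ and $X'$ shows that the two means agree.

(ii) Condition on the starting point $x'$ of $X'$, and keep the data fixed. This gives $\rho_j=\nu_\theta(\rho'-\rho'')$, where
\begin{align*}
\rho'(x',\vartheta)&=\E'_{x',\vartheta}\,\psi(\bar Y_j+\sigma\tilde X',\mathbf Y_j,\vartheta)-\psi(\bar Y_j,\mathbf Y_j,\vartheta),\\
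\rho''(x',\vartheta)&=\E'_{x',\vartheta}\,\psi(\bar X'+\sigma\tilde Y_j,\mathbf Y',\vartheta).
\end{align*}
As $q$ is even, $\tilde X'=s\int g\,\dd\xi'$ with $|g|\le1/q$. So $\tilde X'=\cO(s/q)$.

In case (G), neither $U_l$ nor $\psi^0$ depends on $z$. By \eqref{wsum}, the derivatives $\partial_z\psi$, $\partial_z^2\psi$ and $\partial_z\partial_\vartheta\psi$ at the point $\bar Y_j+v$ are bounded by $C\wt v^C$ times
\[
\wt{\bar Y_j}^C\Big\{\frac1{\sqrt L}\sum_l\frac{|U_l|^2+1+\omega_l^2}{(1+\omega_l)^4}+1+\frac{|V_j|}s\Big\}.
\]
This variable is $O(\sqrt L)$ given $\cF_{t_j}$, and $\sqrt Ls/q\le v_n$ for large $n$. So $\rho'$ and its first derivatives in $(x',\vartheta)$ are at most $v_nQ_j\wt{x'}^C$, for some $Q_j$ as in the statement.

The same holds for $\rho''$ by Lemma \ref{bias} with $v=\tilde Y_j/s$, which is $O(1)$ given $\cF_{t_j}$. Lemma \ref{erg}(ii) completes the proof.
\end{proof}

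\subsection{Proof of the result in Section 3.1}

\begin{proof}[Proof of Theorem \ref{th1}]
\textbf{(Step 1)} Evaluate all functions at $\vartheta^\star$, and put
\[
M_n=k^{-1/2}\sum_j\{\psi_j-\mu(X_{t_j})\}.
\]
This is a sum of martingale differences. By Lemmas \ref{mom}(i) and \ref{erg}(iii), its conditional variance tends to $\diag(\Omega,\Gamma_1,\Gamma_2)$ and Lyapunov's condition holds. So $M_n$ is asymptotically normal with this variance.

If $|g|\le Cv_n\wt\cdot^C$, Lemma \ref{erg}(i) gives
\begin{equation}\label{key}
\Big\|k^{-1/2}\sum_j\{g(X_{t_j})-\nu(g)\}\Big\|_{L^2}\le Cv_n/s\to0 .
\end{equation}
This bound does not involve the horizon $nh$, which is why no balance condition arises. Taking $g=\mu$ gives $\Delta_n=M_n+o_P(1)$.

Now take $g(x)=\E[\psi_j^\natural\mid X_{t_j}=x]$. By Lemmas \ref{bias} and \ref{cent}, we have $|g|\le Cv_n\wt\cdot^C$ and $\nu(g)=0$. The martingale part of $k^{-1/2}\sum_j\rho_j$ is $O_P(v_n)$. Hence $k^{-1/2}\sum_j\psi_j^\natural=M_n+o_P(1)$.

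\textbf{(Step 2)} Choose $\epsilon_n\to0$ so slowly that $|\bar\vartheta_n-\vartheta^\star|=o_P(\epsilon_n)$ and $|r_n|=o(\epsilon_n)$. On the convex set $\{u:|r_nu|\le\epsilon_n\}$, define
\[
\Phi_n(u)=k^{-1/2}\sum_j\psi_j^\natural(\vartheta^\star+r_nu).
\]
By Lemmas \ref{lln} and \ref{cent}(ii), the map $u\mapsto u+\Gamma^{-1}\Phi_n(u)$ has Lipschitz constant $o_P(1)+O_P(v_n/s)=o_P(1)$. Its value at $0$ is $\Gamma^{-1}\Delta_n+o_P(1)$. By the contraction principle, with probability tending to one, $\Phi_n$ has exactly one zero $\hat u$ in this set, and $\hat u=\Gamma^{-1}\Delta_n+o_P(1)$.

The point $\vartheta^\star+r_n\hat u$ is at distance $o_P(\epsilon_n)$ from $\bar\vartheta_n$. So it equals $\hat\vartheta_n$ with probability tending to one. Finally, $\Omega=\Gamma_0$ in case (F), while $\varsigma(y)=\Gamma_0\vech(yy^T-\Lambda^\star)$ in case (G).

For Remark \ref{nocorr}, omit $\rho_j$ and note that $k^{-1/2}\sum_j\mu(X_{t_j})=O_P(\sqrt kv_n)$, where $kv_n^2\sim nh^{3/2}L^4$.
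\end{proof}

\subsection{An upper bound for the Fisher information}

In case (F), every derivative of $f$ is integrable against all polynomials, so $f$ is a Schwartz function. Hence $\mathsf p_n(y,\vartheta)=\E\prod_if_\Lambda(y_i-X_{ih})$ is positive and $C^1$ in $\vartheta$. Expectations of functions of polynomial growth may be differentiated under the integral sign.

\begin{proposition}\label{info}
Assume (A1)--(A3), (AH) and (F). If $\vartheta_n\to\vartheta^\star$ and $u_n\to u=(u_0,u_1,u_2)$, then
\[
\limsup_n\E_{\vartheta_n}\Big[\big((r_nu_n)\cdot\partial_\vartheta\log\mathsf p_n(Y,\vartheta_n)\big)^2\Big]\le\Gamma[u].
\]
\end{proposition}

\begin{proof}
Fix an integer $B$, and put $K=B^2$. In this proof only, the blocks have no pilot, and
\[
N=\lfloor Bh^{-1/2}\rfloor,\qquad k=\lceil n/N\rceil,\qquad s^2=Nh .
\]
Then $s\sqrt N\to B$. The last block is completed with unobserved data. Let $\partial$ denote the derivative at $\vartheta_n$ in the direction $(\dot\lambda,\dot\alpha,\dot\beta)=\sqrt k\,r_nu_n$. Note that $\sqrt N\dot\lambda\to u_0$, $\dot\alpha\to u_1/\sqrt B$ and $s\dot\beta\to u_2$.

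\textbf{(Step 1: a weight for one block)} Start a block at $x$, and use \eqref{xi} with $y_i=x+s\xi_{i/N}+\eta_i$, $i=1,\ldots,N$. Put $\dot\xi=\partial\xi$ and $a_t=a(x+s\xi_t)$. Let $\Pi$ solve
\[
\dd\Pi=s^2(\partial_xb)\Pi\,\dd t+s(\partial_xa)[\Pi]\,\dd W,\qquad \Pi_0=I .
\]
We use three standard facts of Malliavin calculus \cite[Sections 1.3, 2.2 and 2.3]{Nu}, where $D$ is the derivative in $W$ and $\delta$ is its adjoint:
\begin{itemize}
\item $D_t\xi_{t'}=\Pi_{t'}\Pi_t^{-1}a_t$ for $t\le t'$;
\item $\E(D\Phi,v)_{L^2}=\E[\Phi\,\delta(v)]$;
\item $\delta(Fv)=F\int v\cdot\dd W-(DF,v)_{L^2}$ for adapted $v$ and scalar $F$.
\end{itemize}
Let $e_0(t)=t$, and let $e_l(t)=\sqrt2\sin(\pi lt)/(\pi l)$ for $l\ge1$. For $l\ge1$ put
\[
\zeta_l=\int e_l'\,\dd W,\qquad \chi_l=\frac1{\sqrt N}\sum_i\sqrt2\sin(\pi li/N)\,\Sigma^{-1}\varphi(\eta_i).
\]
Let $F_0=\Pi_1^{-1}\dot\xi_1$. For $1\le l\le K$, let $F_l$ be a linear function of $(\zeta_l,\chi_l)$, to be chosen in Step 3. Define
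\[
v_t=a_t^{-1}\Pi_t\sum_{l=0}^Ke_l'(t)F_l,\qquad \mathcal R_t=\dot\xi_t-\Pi_t\sum_{l=0}^Ke_l(t)F_l .
\]
Then $\dot\xi_t=(D\xi_t,v)_{L^2}+\mathcal R_t$ and $\mathcal R_1=0$.

Let $\Phi=\Phi(\xi_1,y_1,\ldots,y_N)$ be $C^1$ and bounded, with bounded derivatives. By the chain rule,
\[
\partial\,\E\Phi=\E(D\Phi,v)_{L^2}+s\sum_i\E[\nabla_{y_i}\Phi\cdot\mathcal R_{i/N}]+\E\Big[\Phi\sum_i\dot\lambda\cdot\varsigma(\eta_i)\Big].
\]
Integrate by parts in $W$ in the first term, and in $\eta_i$ in the second. This gives $\partial\,\E\Phi=\E[\Phi\,\cW]$, where
\begin{equation}\label{weight}
\cW=\delta(v)+s\sum_i\Big\{\Sigma^{-1}\varphi(\eta_i)\cdot\mathcal R_{i/N}-\operatorname{div}_{\eta_i}\mathcal R_{i/N}\Big\}+\sum_i\dot\lambda\cdot\varsigma(\eta_i).
\end{equation}
Taking $\Phi=1$ shows that $\E\cW=0$.

\textbf{(Step 2: all blocks)} Let $\cW_j$ be the weight of block $j$, and let $\Phi\in C_c^1$ be a function of $Y$. Give each block its own copy of the parameter. Then $\partial\,\E\Phi$ is the sum of the derivatives with respect to the $k$ copies.

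By the Markov property, $\E[\Phi\mid\cF_{t_{j+1}}]$ is a function of the earlier observations, of the observations in block $j$, and of $X_{t_{j+1}}$. This function is $C^1$ and bounded. Its derivatives are bounded because $\partial_xa$ and $\partial_xb$ are. Step 1 therefore gives $\partial\,\E\Phi=\E[\Phi\sum_j\cW_j]$, that is,
\[
\partial\log\mathsf p_n=\E\Big[\sum_j\cW_j\,\Big|\,Y\Big].
\]
The $\cW_j$ are martingale differences. So the quantity in the proposition is at most $k^{-1}\sum_j\E\cW_j^2$.

\textbf{(Step 3: the limit of one weight)} Let $n\to\infty$ with $B$ fixed. Evaluate the coefficients at $(x,\vartheta^\star)$, and put
\[
\dot a=B^{-1/2}(u_1\cdot\partial_\alpha)a,\qquad \dot b=(u_2\cdot\partial_\beta)b,\qquad \dot A=\dot aa^T+a\dot a^T .
\]
The processes $\Pi^{\pm1}$ and $\dot\xi$, and their Malliavin derivatives, solve linear equations. In these equations the coefficients of the unknown are bounded by $Cs$, and the source terms converge. By the Burkholder and Gronwall inequalities,
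\[
\Pi_t^{\pm1}\to I,\qquad \dot\xi_t\to\dot aW_t+\dot bt\qquad\text{in every }\mathbb D^{1,m},
\]
and $a_t^{-1}\to a^{-1}$ in every $L^m$. These limits and those below hold uniformly in $t$ and locally uniformly in $x$, with polynomial bounds in $x$.

We may substitute these limits in \eqref{weight} with an error that vanishes in $L^2$. For $\delta(v)$, use the formula for $\delta(Fv)$. For the second term, note that if the $H_i$ depend only on $W$, then
\[
\Big\|s\sum_i\Sigma^{-1}\varphi(\eta_i)\cdot H_i\Big\|_{L^m}\le Cs\sqrt N\max_i\|H_i\|_{L^m},
\]
and that $\mathcal R$ depends on the noise only through the $\chi_l$, linearly. The divergence terms equal $s\sqrt N$ times averages over $i$ of terms linear in $\nabla\varphi(\eta_i)$. They converge to constants by the law of large numbers.

Since $W_t-tW_1=\sum_{l\ge1}e_l(t)\zeta_l$, the substitution turns $\mathcal R_t$ into
\[
\sum_{l=1}^Ke_l(t)(\dot a\zeta_l-F_l)+\dot a\sum_{l>K}e_l(t)\zeta_l .
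\]
The contribution $\mathcal T$ of the last sum to \eqref{weight} is centred. It satisfies $\E\mathcal T^2\le C\wt x^CB/K$, with $C$ independent of $B$. Put $\chi_*=N^{-1/2}\sum_i\varsigma(\eta_i)$, and from here on let $\omega_l=\pi l/B$. Up to a constant and an error vanishing in $L^2$,
\begin{gather*}
\cW-\mathcal T=u_0\cdot\chi_*+W_1\cdot a^{-1}(\dot aW_1+\dot b)+\sum_{l=1}^K\mathcal Q_l,\\
\mathcal Q_l=\zeta_l\cdot a^{-1}F_l+\omega_l^{-1}\chi_l\cdot(\dot a\zeta_l-F_l).
\end{gather*}
The vectors $\chi_*,W_1,\zeta_l,\chi_l$ converge in law, with all moments, to independent Gaussian vectors. Their covariances are $\Gamma_0$, $I$, $I$ and $\Sigma^{-1}$. The limits of $\chi_*$ and $\chi_l$ are independent because $\varsigma$ is even and $\varphi$ is odd.

It remains to choose $F_l$. Put
\[
S=S(\omega_l),\qquad G=S^{-1}\dot AS^{-1},\qquad \mathsf n=\chi_l/\omega_l,\qquad \mathsf d=(a^T)^{-1}\zeta_l-\mathsf n .
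\]
Then
\[
\mathcal Q_l=\mathsf d\cdot F_l+\tfrac12\dot A[\mathsf n]+\mathsf d\cdot a\dot a^T\mathsf n .
\]
The vector $U=a\zeta_l+\omega_l\Sigma\chi_l$ equals $S\mathsf n+A\mathsf d$, and its limit law is $\mathcal N(0,S)$. Choose
\[
F_l=AG\big(S\mathsf n+\tfrac12A\mathsf d\big)-a\dot a^T\mathsf n .
\]
Since $SGS=\dot A$, this gives $\mathcal Q_l=\frac12G[U]$. Its limit variance is $\frac12\tr\{(S(\omega_l)^{-1}\dot A)^2\}$.

The function $\omega\mapsto\tr\{(S(\omega)^{-1}\dot A)^2\}$ is non-increasing, so these variances add up to at most $\gamma_1[u_1]$. The variance of $W_1\cdot a^{-1}(\dot aW_1+\dot b)$ is at most $\gamma_2[u_2]+C\wt x^C/B$. Recall that $\E\cW=0$ and $K=B^2$. We conclude that
\[
\E\cW^2\le\gamma(x,\vartheta^\star)[u]+C\wt x^CB^{-1/2}+g_n(x),\qquad g_n\rightsquigarrow0,
\]
with $C$ independent of $B$. By Step 2 and Lemma \ref{erg}, which applies to the present blocks as well, the upper limit in the proposition is at most $\Gamma[u]+CB^{-1/2}$. Let $B\to\infty$.
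\end{proof}

\subsection{Proofs of the results in Section 3.2}

We return to the blocks of Section 2.1.

\begin{proof}[Proof of Theorem \ref{th2}]
The convergence of $\Delta_n$ was shown in Step 1 of the proof of Theorem \ref{th1}, which does not use (A4). For $t\in[0,1]$, put $\vartheta_t=\vartheta^\star+tr_nu_n$, and write $\mathsf p_t$ and $\E_t$ for the corresponding density and expectation. Define
\begin{gather*}
\dot\ell_t=\partial_t\log\mathsf p_t,\qquad \Psi_t=k^{-1/2}\sum_ju\cdot\psi_j(\vartheta_t),\\
m_n(t)=\E_t\Psi_t,\qquad \mathcal S_t=\Psi_t-m_n(t).
\end{gather*}
All limits below are uniform in $t$, because Lemma \ref{erg} and Proposition \ref{info} allow arbitrary sequences $\vartheta_n\to\vartheta^\star$.

\textbf{(Step 1: $\mathcal S_t$ approximates the score)} By Lemmas \ref{mom}(i) and \ref{erg}(iii), and by the bound \eqref{key} under $\vartheta_t$, we have $\E_t\mathcal S_t^2\to\Gamma[u]$. Next,
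\[
m_n(t)=k^{-1/2}\sum_j\E\big[\sP^{\theta_t}_{t_j}\big(u\cdot\mu(\cdot,\vartheta_t)\big)(x_0)\big].
\]
Lemmas \ref{bias} and \ref{erg}(ii) give $|m_n'(t)|\le C\sqrt k\,v_n|r_n|\le Cv_n/s\to0$. On the other hand,
\[
m_n'(t)=\E_t[\mathcal S_t\dot\ell_t]+\E_t[\partial_t\Psi_t].
\]
The last term tends to $-\Gamma[u]$ by Lemmas \ref{mom}(ii) and \ref{erg}(iii). Hence $\E_t[\mathcal S_t\dot\ell_t]\to\Gamma[u]$. Together with Proposition \ref{info}, this gives
\begin{equation}\label{close}
\limsup_n\sup_t\E_t(\dot\ell_t-\mathcal S_t)^2\le\Gamma[u]-2\Gamma[u]+\Gamma[u]=0 .
\end{equation}

\textbf{(Step 2: integration along the path)} By Lemma \ref{lln} and $m_n'\to0$, under $\vartheta^\star$,
\begin{equation}\label{lin}
\sup_t\big|\mathcal S_t-u^T\Delta_n+t\,\Gamma[u]\big|\cp0 .
\end{equation}
Let $\mathsf q_t=\mathsf p_t\exp(-\int_0^t\mathcal S_{t'}\,\dd t')$, so that $\partial_t\mathsf q_t=(\dot\ell_t-\mathcal S_t)\mathsf q_t$. On the set $E_c=\{y:\sup_t|\mathcal S_t|\le c\}$ we have $\mathsf q_t\le e^c\mathsf p_t$. By \eqref{close},
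\[
\E_0\big[\mathbf 1_{E_c}\,|\mathsf q_1/\mathsf p_0-1|\big]=\int_{E_c}|\mathsf q_1-\mathsf q_0|\,\dd y\le e^c\int_0^1\E_t|\dot\ell_t-\mathcal S_t|\,\dd t\to0 .
\]
By \eqref{lin}, $\sup_t|\mathcal S_t|$ is tight under $\vartheta^\star$. Therefore $\mathsf q_1/\mathsf p_0\cp1$, which means that
\[
\log(\mathsf p_1/\mathsf p_0)=\int_0^1\mathcal S_t\,\dd t+o_P(1).
\]
Applying \eqref{lin} once more completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th3}]
Now $ks^2\to T$. Lemmas \ref{bias} and \ref{mom} concern a single block, and they are unchanged. Lemma \ref{erg} is replaced as follows.
\begin{itemize}
\item The bound \eqref{key} is replaced by $\|k^{-1/2}\sum_j\mu(X_{t_j})\|_{L^2}\le C\sqrt kv_n\le Cv_n/s$.
\item Part (ii) is needed only for $t\le T$, where it follows from (A1).
\item Part (iii) holds with the limit $T^{-1}\int_0^Tg_\infty(X_t,\vartheta^\star)\,\dd t$. To see this, drive the solutions for all parameters by the same $(x_0,w)$ and use Riemann sums.
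\end{itemize}
Consequently, Proposition \ref{info} and Step 1 of the last proof hold with $\E\Gamma$ in place of $\Gamma$, and \eqref{close} follows. The argument for rows $0$ and $1$ in Lemma \ref{lln} gives \eqref{lin} with the random $\Gamma$. Also $\Gamma^{(n)}\cp\Gamma$. Step 2 then yields the expansion, once we know that $\Delta_n$ converges in law.

By Lemma \ref{mom}(i), $\Delta_n=k^{-1/2}\sum_j\psi_j^\circ+o_P(1)$, where $\psi_j^\circ$ is $\psi^\circ$ for block $j$. Since $f$ is even, we may realise $\varepsilon_i$ as an odd Borel function of $h^{-1/2}(w'_{ih}-w'_{(i-1)h})$, where $w'$ is an independent Wiener process. Work in the filtration of $(x_0,w,w')$, in which every martingale is a stochastic integral with respect to $(w,w')$.

We apply Jacod's theorem \cite[Theorem IX.7.28]{JS}. In this setting it states that an array of martingale differences converges stably to a mixed normal limit if it satisfies Lindeberg's condition, if its conditional variance process converges to a continuous limit, and if it is conditionally orthogonal to the increments of $(w,w')$. The first two conditions follow from Lemma \ref{mom}(i). The third holds because the two remaining components of $\psi_j^\circ$ do not change when the increments of $(w,w')$ over block $j$ change sign. Hence $\Delta_n\to\Gamma^{1/2}\mathcal Z$ stably, which proves the joint convergence.
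\end{proof}

\end{document}
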